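\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sphere}{\mathbf{S}^2}
\newcommand{\proj}{\mathbf{P}^2}
\newcommand{\orth}{\mathrm{O}_3}
\newcommand{\sorth}{\mathrm{SO}_3}
\newcommand{\homN}{\hom_{\mathrm{N}}}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\har}{har}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\aff}{aff}

\title{An equivariant deformation retraction\\ of the homeomorphism group of the sphere\\ by harmonic replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

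\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dobbins's theorem that the homeomorphism group of the 2-sphere admits a strong $(\orth\times\mathbb{Z}_2)$-equivariant deformation retraction to $\orth$. The idea is to view the sphere without its poles as a flat cylinder, and to make a homeomorphism harmonic on the preimage of a widening band. Only classical complex analysis is used. The same deformation retracts the homeomorphism group of the projective plane to $\sorth$, and it restricts to the subgroups that preserve null sets.
\end{abstract}

\section{Introduction}

Write $\sphere$ for the unit sphere in $\mathbb{R}^3$, call $\pm e_3=(0,0,\pm1)$ its poles, and let $\proj=\sphere/\mathbb{Z}_2$, where $\mathbb{Z}_2=\{I,-I\}$. For a compact metric space $X$, let $\hom(X)$ be its group of homeomorphisms with the sup-metric. Let $\Gamma$ be the group of all $R\in\orth$ with $Re_3=\pm e_3$, so that $\mathbb{Z}_2\subset\Gamma$. We prove the following.

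\begin{theorem}\label{thmMain}
There is a strong deformation retraction $\rho$ from $\hom(\sphere)$ to $\orth$ such that
\[ \rho(QfR,t)=Q\,\rho(f,t)\,R \qquad\text{for all } Q\in\orth \text{ and } R\in\Gamma. \]
In particular, $\rho$ is $(\orth\times\mathbb{Z}_2)$-equivariant.
\end{theorem}

\begin{corollary}\label{corMain}
The group $\hom(\proj)$ admits a strong deformation retraction to $\sorth$ that commutes with the left action of $\sorth$.
\end{corollary}

Without equivariance, the theorem goes back to Kneser \cite{kneser}, who used conformal maps, and Friberg \cite{friberg} gave a topological proof. Dobbins obtained equivariance on the left \cite{dobbinsG}. Hamstrom computed the homotopy groups of $\hom(\proj)$ and conjectured that it deformation retracts to $\sorth$ \cite{hamstrom}. The $(\orth\times\mathbb{Z}_2)$-equivariant theorem and its corollary are due to Dobbins \cite{dobbins}. What is new here is the proof, which gives the larger group $\Gamma$ at no extra cost.

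A homeomorphism \emph{preserves nullity} if both it and its inverse send sets of area zero to sets of area zero. Such maps form a subgroup $\homN(X)$ of $\hom(X)$. The next two statements, again with $\mathbb{Z}_2$ in place of $\Gamma$, are also from \cite{dobbins}.

\begin{theorem}\label{thmNull}
The deformation $\rho$ can be chosen to restrict to a strong $(\orth\times\Gamma)$-equivariant deformation retraction from $\homN(\sphere)$ to $\orth$.
\end{theorem}

\begin{corollary}\label{corNull}
The group $\homN(\proj)$ admits a strong deformation retraction to $\sorth$ that commutes with the left action of $\sorth$.
\end{corollary}

\subsection{Motivation and earlier work}

Dobbins was led to these results by the study of oriented matroids, where they allow pseudocircle arrangements to be replaced by antipodally symmetric ones of area zero. The proof in \cite{dobbins} has six stages. Its central step moves a Jordan curve to a great circle by curvature flow, which requires theorems of Gage, Angenent, and Lauer, as well as a separate paper on continuous dependence \cite{dobbinsC}. Several families of conformal parameterizations then carry the motion of the curve over to the sphere, and these have to be modified to preserve nullity. In the proof below the whole map is deformed at once, so there is no curve to straighten and no motion to extend.

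Our tool, harmonic replacement on the preimage of a convex set, is not new. It comes from the Rad\'o--Kneser--Choquet theorem \cite[Chapter 3]{duren}, and Iwaniec, Kovalev, and Onninen used it to smooth Sobolev homeomorphisms \cite{iko}. We need a version for the cylinder, which we prove directly. Letting the modified region grow is in the spirit of Alexander's trick \cite{alexander}, and Earle and Eells \cite{earle} used harmonic maps to contract groups of diffeomorphisms. For related equivariant retractions of spaces of Jordan domains, see Belegradek and Ghomi \cite{belegradek}.

\subsection{Organization}

A homeomorphism that fixes the poles is a homeomorphism of a flat cylinder. In Section \ref{secHar} we make it harmonic on the preimage of a band of width $2t$. We show that the result is a homeomorphism, that it varies continuously, and that it tends to the identity as $t\to\infty$ once an affine factor is removed. Section \ref{secDef} assembles these facts into a proof of Theorem \ref{thmMain}, and Section \ref{secNull} checks that nullity is preserved.

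\subsection{Definitions and notation}

Juxtaposition of maps denotes composition. We write $z=x+iy$, and let $T_\theta(z)=z+i\theta$ for real $\theta$. A function or set is \emph{periodic} if it is invariant under $T_{2\pi}$, and a \emph{strip} is a vertical strip of finite width. A periodic closed subset of a strip is compact modulo $T_{2\pi}$, so the maximum principle applies to periodic harmonic functions on such sets.

The Mercator map
\[ x+iy\ \mapsto\ \left(\frac{\cos y}{\cosh x},\ \frac{\sin y}{\cosh x},\ \tanh x\right) \]
is a smooth covering $\C\to\sphere\setminus\{\pm e_3\}$ whose deck group is generated by $T_{2\pi}$. The elements of $\Gamma$ lift to the maps
\[ \gamma(x+iy)=\pm x+i(\pm y+\theta), \]
with independent signs, and we call these maps \emph{symmetries}. The rotations about the polar axis lift to the maps $T_\theta$.

Let $K$ be the group of orientation preserving homeomorphisms of $\sphere$ that fix both poles, and let $G$ be the group of their lifts to $\C$. Thus $G$ consists of the orientation preserving homeomorphisms $g=u+iv$ of $\C$ for which $g-\id$ is periodic, and $u\to\pm\infty$ as $x\to\pm\infty$. Conjugation by a symmetry preserves $G$. With locally uniform convergence, which here is the same as uniform convergence on strips, $G$ is a metrizable topological group.

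We write $\hat g\in K$ for the map induced by $g\in G$. It depends continuously on $g$. This is clear away from the poles. Near the poles it holds because $u$ has no local extrema, so a lower bound for $u$ on a vertical line holds everywhere to the right of that line, and an upper bound holds everywhere to the left. Conversely, if $\hat g_k\to\hat g$ and we choose the lifts so that $g_k(0)\to g(0)$, then $g_k\to g$, since on each strip $g_k-g$ is eventually close to $2\pi i\mathbb{Z}$.

The affine elements of $G$ form the subgroup $\Aff$ of maps
\begin{equation}\label{eqAff}
B(x+iy)=(\alpha x+c)+i(y+\beta x+\theta),\qquad \alpha>0,\quad \beta,c,\theta\in\mathbb{R}.
\end{equation}
Conjugating $B$ by a symmetry only changes the signs of some of $\beta,c,\theta$.

Besides the Riemann mapping theorem and the basic properties of harmonic functions, we use two classical results.
\begin{description}
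\item[Uniformization of annuli] \cite[Chapter 15]{conway}. A bounded plane domain whose boundary consists of two disjoint Jordan curves can be mapped conformally onto a round annulus, and the map extends to a homeomorphism of the closures.
\item[Koebe's estimates] \cite[Section 1.3]{pommerenke}. Let $\psi$ be holomorphic and injective on $\{|z|<r\}$, with $\psi(0)=0$. Then its image contains $\{|z|<r|\psi'(0)|/4\}$, and for an absolute constant $C$ we have $|\psi(z)/\psi'(0)-z|\le C|z|^2/r$ when $|z|\le r/2$. (The second estimate follows from the growth theorem and the maximum principle.)
\end{description}

\section{Harmonic replacement}\label{secHar}

\subsection{Replacement on a band}

For $g=u+iv\in G$ and $t\in[0,\infty)$, let
\[ \Omega(g,t)=\{|u|<t\}=g^{-1}(\{|x|<t\}). \]

\begin{lemma}\label{lemHar}
There is a unique continuous map $h=\har(g,t):\C\to\C$ such that $h-\id$ is periodic, $h=g$ outside $\Omega(g,t)$, and $h$ is harmonic in $\Omega(g,t)$. It has the following properties.
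\begin{enumerate}
\item\label{itHomeo} $h\in G$, and $h$ restricts to a diffeomorphism from $\Omega(g,t)$ onto $\{|x|<t\}$.
\item\label{itSym} $\har(g,0)=g$, $\har(\id,t)=\id$, $\har(T_\theta g,t)=T_\theta h$, and $\har(\gamma^{-1}g\gamma,t)=\gamma^{-1}h\gamma$ for every symmetry $\gamma$.
\item\label{itCont} The map $\har:G\times[0,\infty)\to G$ is continuous.
\item\label{itLimit} If $g_k\to g$ and $t_k\to\infty$, then there are $B_k\in\Aff$ with $B_k^{-1}\har(g_k,t_k)\to\id$.
\end{enumerate}
\end{lemma}

For part \ref{itCont} we need a boundary estimate that does not depend on the shape of the domain. It is a standard weak form of Beurling's estimate for harmonic measure, and we include a proof.

\begin{lemma}\label{lemBoundary}
Let $\Omega\subsetneq\C$ be a simply connected domain, let $z\in\Omega$, and let $d=\dist(z,\partial\Omega)<r$. Suppose that $P:\overline\Omega\to\C$ is continuous, is harmonic in $\Omega$, and satisfies $|P|\le M$. If $|P(\zeta)|\le\eps$ for all $\zeta\in\partial\Omega$ with $|\zeta-z|<r$, then
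\[ |P(z)|\le\eps+\frac{M\log 4}{\log(r/d)}. \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemBoundary}]
Let $\chi$ map $\Omega$ conformally onto the unit disk with $\chi(z)=0$. The function
\[ \omega(\zeta)=\log\frac{|\zeta-z|}{d\,|\chi(\zeta)|} \]
is harmonic in all of $\Omega$, and $\omega(z)=-\log(d\,|\chi'(z)|)\le\log4$ by Koebe's first estimate for $\chi^{-1}-z$. Since $|\chi|<1$, we have $\omega(\zeta)>\log(|\zeta-z|/d)$. Hence the lower limit of $\omega$ is at least $0$ at every boundary point, and is at least $\log(r/d)$ at $\infty$ and at the boundary points with $|\zeta-z|\ge r$. The subharmonic function $|P|-M\omega/\log(r/d)$ therefore has upper limit at most $\eps$ at all these points, so it is at most $\eps$ at $z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemHar}, construction and parts \ref{itHomeo} and \ref{itSym}]
Uniqueness follows from the maximum principle, and part \ref{itSym} follows from uniqueness. For $t=0$ the set $\Omega=\Omega(g,t)$ is empty, so assume $t>0$.

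The domain $\exp(\Omega)$ is bounded by two disjoint Jordan curves. Uniformizing it and taking logarithms, we get a homeomorphism
\[ \phi:\overline\Omega\to\Sigma=\{a\le x\le b\} \]
that is holomorphic in $\Omega$. After replacing $\phi$ by $-\phi$ if necessary, it commutes with $T_{2\pi}$. The homeomorphism $g\phi^{-1}:\Sigma\to\{|x|\le t\}$ then commutes with $T_{2\pi}$, so its imaginary part is strictly increasing along each edge of $\Sigma$. As it preserves orientation, it sends the left edge to the left edge.

Solve the Dirichlet problem on the round annulus $\exp(\Sigma)$ for the periodic boundary values of $g\phi^{-1}-\id$, and add $\id$ to the solution. This gives a continuous map $F=U+iV$ on $\Sigma$ that is harmonic in the interior, commutes with $T_{2\pi}$, and agrees with $g\phi^{-1}$ on the edges. Define $h=F\phi$ on $\overline\Omega$ and $h=g$ elsewhere. This map has the defining properties in the lemma.

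The function $U$ is periodic and equals $-t$ and $t$ on the two edges, so
\begin{equation}\label{eqU}
U=\alpha x+c\qquad\text{with }\alpha>0.
\end{equation}
For each $\eta>0$, the harmonic function $V(z+i\eta)-V(z)$ is periodic and is positive on both edges, so it is positive on $\Sigma$. Thus $F$ maps each vertical line bijectively onto a vertical line. By \eqref{eqU} and compactness modulo $T_{2\pi}$, it is a homeomorphism from $\Sigma$ onto $\{|x|\le t\}$. Hence $h\in G$.

In the interior of $\Sigma$, the function $\partial_yV$ is harmonic, nonnegative, and not identically zero, so it is positive. Therefore the Jacobian $\alpha\,\partial_yV$ of $F$ does not vanish, and $h$ is a diffeomorphism on $\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemHar} part \ref{itCont}]
Let $(g_k,t_k)\to(g_\infty,t_\infty)$, where $t_\infty=0$ is allowed. For $k\le\infty$, put
\[ \Omega_k=\Omega(g_k,t_k),\quad d_k=\dist(\,\cdot\,,\C\setminus\Omega_k),\quad p_k=g_k-\id,\quad P_k=\har(g_k,t_k)-\id. \]
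We have $g_k^{-1}\to g_\infty^{-1}$ uniformly on strips. So one closed strip $S$ contains every $\Omega_k$, and the sets $\C\setminus\Omega_k=g_k^{-1}(\{|x|\ge t_k\})$ converge to $\C\setminus\Omega_\infty$ in Hausdorff distance. Thus $d_k\to d_\infty$ uniformly. Outside $S$ we have $P_k=p_k$, so it suffices to show that $P_k\to P_\infty$ uniformly on $S$.

On $S$ the periodic functions $p_k$ converge uniformly, so they are uniformly equicontinuous and have a common bound $M$. By the maximum principle, $M$ also bounds the $P_k$ on $S$. Given $\eps>0$, choose $r>0$ so that $|p_k(\zeta)-p_k(z)|\le\eps$ for all $k\le\infty$ and all $\zeta,z\in S$ with $|\zeta-z|<r$. Then choose $\delta\in(0,r/2)$ with $2M\log4\le\eps\log(r/(2\delta))$. For all $k\le\infty$ we have
\begin{equation}\label{eqNear}
|P_k(z)-p_k(z)|\le2\eps\qquad\text{whenever }d_k(z)\le2\delta.
\end{equation}
Indeed, this is trivial if $z\notin\Omega_k$. Otherwise $\Omega_k$ is homeomorphic to an open strip, and we apply Lemma \ref{lemBoundary} to $P_k$ minus the constant $p_k(z)$.

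Now let $k$ be so large that $|d_k-d_\infty|<\delta$ and $|p_k-p_\infty|<\eps$ on $S$. By \eqref{eqNear}, we have $|P_k-P_\infty|\le5\eps$ at the points of $S$ where $d_\infty\le\delta$. The remaining points form a periodic open subset of $\Omega_k\cap\Omega_\infty$. There $P_k-P_\infty$ is harmonic, so the same bound holds by the maximum principle.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemHar} part \ref{itLimit}]
The functions $g_k$ are uniformly bounded on each disk, so $\Omega(g_k,t_k)$ contains a disk about $0$ whose radius tends to $\infty$. Write $\har(g_k,t_k)=F_k\phi_k$ on this domain as in the construction, with the strip $\Sigma_k=\{a_k\le x\le b_k\}$ translated so that $\phi_k(0)=0$. By Koebe's second estimate, $\phi_k/\phi_k'(0)\to\id$ locally uniformly. Since $\phi_k(2\pi i)=2\pi i$, it follows that $\phi_k'(0)\to1$. Hence $\phi_k\to\id$ locally uniformly, and in particular $a_k\to-\infty$ and $b_k\to\infty$.

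By \eqref{eqU} we have $F_k=\alpha_kx+c_k+iV_k$. Let $\ell_k(x)$ be the affine function that agrees with $V_k$ at the real points $a_k$ and $b_k$, and let
\[ E_k=V_k-y-\ell_k(x). \]
This function is harmonic and periodic. Along each edge, $V_k$ is increasing and gains $2\pi$ per period, so $|E_k|\le2\pi$ on the edges and hence on $\Sigma_k$. The strips $\Sigma_k$ eventually contain any given disk, so the gradient estimate for bounded harmonic functions gives $E_k-E_k(0)\to0$ locally uniformly. Define $B_k\in\Aff$ by
\[ B_k(x+iy)=\alpha_kx+c_k+i\bigl(y+\ell_k(x)+E_k(0)\bigr). \]
Then $B_k^{-1}F_k=\id+i(E_k-E_k(0))\to\id$, and so $B_k^{-1}F_k\phi_k\to\id$ locally uniformly.
\end{proof}

\subsection{Removing the affine factor}

The maps $B_k$ above need not converge, so we divide out by $\Aff$.

\begin{lemma}\label{lemNor}
There are continuous maps $\aff:G\to\Aff$ and $\nor:G\to G$ such that $g=\aff(g)\nor(g)$ for all $g\in G$, and the following hold.
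\begin{enumerate}
\item $\nor(\id)=\id$, and $\nor(Bg)=\nor(g)$ for all $B\in\Aff$.
\item Both maps commute with conjugation by symmetries.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Gram--Schmidt process. Let $\langle\cdot\rangle$ denote the average over the rectangle $[-1,1]\times[0,2\pi]$. For $g=u+iv$, the functions $u$ and $w=v-y$ are periodic. Call $g$ \emph{normal} if
\[ \langle u\rangle=0,\qquad\langle u^2\rangle=\langle x^2\rangle,\qquad\langle w\rangle=\langle uw\rangle=0. \]
Passing from $g$ to $Bg$, with $B$ as in \eqref{eqAff}, changes $(u,w)$ to $(\alpha u+c,\ w+\beta u+\theta)$. Since $g$ is an open map, $u$ is not constant on the rectangle. So the first two conditions on $Bg$ determine $\alpha>0$ and $c$. The last two then say that $-(\beta u+\theta)$ is the orthogonal projection of $w$ onto the span of $1$ and $u$, which determines $\beta$ and $\theta$. All four coefficients depend continuously on $g$.

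Let $\nor(g)$ be the unique normal element of $\Aff g$, and let $\aff(g)=g\nor(g)^{-1}$. The identity is normal, so part 1 holds. Conjugation by a symmetry $\gamma$ preserves $\Aff$. It also preserves normality, as it changes $(u,w)$ to $(\pm u\circ\gamma,\ \pm w\circ\gamma)$. This gives part 2.
\end{proof}

\section{The deformation}\label{secDef}

The deformation runs over the interval $[0,3]$ in three stages. Centering makes the images of the poles antipodal, which reduces the problem to the group $G$. Relaxing deforms $G$ to $\Aff$, and unshearing deforms $\Aff$ to the lifts of rotations.

\subsection{Centering}

For $f\in\hom(\sphere)$, let $m(f)=\frac12(f(e_3)+f(-e_3))$. This is the midpoint of two distinct points of the sphere, so $\|m(f)\|<1$. For $t\in[0,1]$ and $\xi\in\sphere$, let
\[ \rho(f,t)(\xi)=\frac{f(\xi)-t\,m(f)}{\|f(\xi)-t\,m(f)\|}. \]

\begin{lemma}\label{lemCenter}
For $t\in[0,1]$, the following hold.
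\begin{enumerate}
\item $\rho(f,t)$ is $f$ followed by a diffeomorphism, and it depends continuously on $(f,t)$.
\item $\rho(QfR,t)=Q\rho(f,t)R$ for $Q\in\orth$ and $R\in\Gamma$.
\item $\rho(f,t)=f$ if $t=0$ or $f\in\orth$.
\item $\rho(f,1)$ sends the poles to a pair of antipodal points.
\end{enumerate}
\end{lemma}

\begin{proof}
Each ray from an interior point of the ball crosses the sphere exactly once, and does so transversally. This gives part 1. Parts 2 and 3 hold because $m(QfR)=Qm(f)$, and $m(f)=0$ for $f\in\orth$. Part 4 holds because $f(\pm e_3)-m(f)=\pm\frac12(f(e_3)-f(-e_3))$.
\end{proof}

\subsection{Relaxing}

For $g\in G$, let
\[ \sigma(g,t)=\aff(g)\,\nor\!\left(\har\!\left(g,\frac{t-1}{2-t}\right)\right)\quad\text{for }t\in[1,2),\qquad\sigma(g,2)=\aff(g). \]

\begin{lemma}\label{lemRelax}
We have $\sigma(g,1)=g$, and for $t\in[1,2]$ the following hold.
\begin{enumerate}
\item $\sigma(g,t)\in G$ depends continuously on $(g,t)$.
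\item $\sigma(T_\theta g,t)=T_\theta\sigma(g,t)$, and $\sigma(\gamma^{-1}g\gamma,t)=\gamma^{-1}\sigma(g,t)\gamma$ for every symmetry $\gamma$.
\item $\sigma(\id,t)=\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lemNor} implies that $\aff(\id)=\id$ and $\aff(T_\theta g)=T_\theta\aff(g)$. With this, everything except continuity at $t=2$ is immediate from Lemma \ref{lemNor} and parts \ref{itHomeo}--\ref{itCont} of Lemma \ref{lemHar}. For continuity at $t=2$, let $g_k\to g$ and $\tau_k\to\infty$, and take $B_k$ from part \ref{itLimit} of Lemma \ref{lemHar}. Then $\aff(g_k)\to\aff(g)$, and
\[ \nor(\har(g_k,\tau_k))=\nor\bigl(B_k^{-1}\har(g_k,\tau_k)\bigr)\to\nor(\id)=\id.\qedhere \]
\end{proof}

\subsection{Unshearing}

Let $(\alpha,\beta,c,\theta)$ be the coefficients of $\aff(g)$ in \eqref{eqAff}. For $t\in[2,3]$, let $\sigma(g,t)$ be the element of $\Aff$ with coefficients
\[ (3-t)(\alpha,\beta,c,\theta)+(t-2)(1,0,0,\theta). \]

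\begin{lemma}\label{lemUnshear}
We have $\sigma(g,3)=T_\theta$, and parts 1--3 of Lemma \ref{lemRelax} also hold for $t\in[2,3]$.
\end{lemma}

\begin{proof}
The linear motion above keeps the first coefficient positive and fixes $(1,0,0,0)$. It commutes with adding a constant to $\theta$, and with changing the sign of any of $\beta,c,\theta$.
\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Let $f\in\hom(\sphere)$ and $f_1=\rho(f,1)$. Choose $Q\in\orth$ with $Qe_3=f_1(e_3)$, such that $Q^{-1}f_1$ preserves orientation. By Lemma \ref{lemCenter} we have $Q^{-1}f_1\in K$, so $f_1=Q\hat g$ for some $g\in G$. For $t\in[1,3]$, let
\[ \rho(f,t)=Q\,\widehat{\sigma(g,t)}. \]
The elements of $\orth\cap K$ are the rotations about the polar axis, so any other factorization of $f_1$ of this form comes from a pair $(Q\hat T_\theta^{-1},\,T_\theta g)$. By part 2 of Lemmas \ref{lemRelax} and \ref{lemUnshear}, this pair gives the same map $\rho(f,t)$. The two definitions of $\rho(f,1)$ agree, since $\sigma(g,1)=g$.

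Suppose $f_k\to f$. Then $\rho(f_k,1)\to f_1$, and these maps eventually have the same orientation as $f_1$. So we may choose their factorizations with $Q_k\to Q$, and then with $g_k\to g$. Hence $\rho$ is continuous.

We have $\rho(f,0)=f$, and $\rho(f,3)\in\orth$ by Lemma \ref{lemUnshear}. If $f\in\orth$, we may take $Q=f$ and $g=\id$, so $\rho(f,t)=f$ for all $t$. Thus $\rho$ is a strong deformation retraction to $\orth$.

Finally, let $Q'\in\orth$, and let $R\in\Gamma$ have lift $\gamma$. Lemma \ref{lemCenter} gives equivariance for $t\le1$, and so
\[ \rho(Q'fR,1)=Q'Q\hat gR=(Q'QR)\,\widehat{\gamma^{-1}g\gamma}. \]
Using this factorization for $t\in[1,3]$, we get
\[ \rho(Q'fR,t)=(Q'QR)\,R^{-1}\,\widehat{\sigma(g,t)}\,R=Q'\rho(f,t)R.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{corMain}]
A homeomorphism of $\proj$ has two lifts $\pm f$ to $\sphere$. Both commute with $-I$, and exactly one preserves orientation. This identifies $\hom(\proj)$, as a topological group, with the group of orientation preserving $f\in\hom(\sphere)$ such that $(-I)f(-I)=f$. That group meets $\orth$ in $\sorth$. It is preserved by $\rho$, because $\rho$ is equivariant and orientation is constant along paths.
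\end{proof}

\section{Nullity preserving homeomorphisms}\label{secNull}

No change to the construction is needed.

\begin{proof}[Proof of Theorem \ref{thmNull} and Corollary \ref{corNull}]
Let $f\in\homN(\sphere)$. Diffeomorphisms preserve nullity, so by Lemma \ref{lemCenter} we have $\rho(f,t)\in\homN(\sphere)$ for $t\le1$. Write $\rho(f,1)=Q\hat g$ as above. The Mercator map is a local diffeomorphism that omits only two points, so an element of $G$ preserves nullity exactly when the map it induces on $\sphere$ does. In particular, $g$ preserves nullity.

For each $\tau\ge0$, the homeomorphism $\har(g,\tau)$ equals $g$ outside $\Omega(g,\tau)$, and it is a diffeomorphism on $\Omega(g,\tau)$ by Lemma \ref{lemHar}. So it preserves nullity too. Every map $\sigma(g,t)$ either lies in $\Aff$ or is some $\har(g,\tau)$ followed by an element of $\Aff$. Hence $\rho(f,t)\in\homN(\sphere)$ for all $t$, which proves the theorem. The corollary follows as before, since a homeomorphism of $\proj$ preserves nullity exactly when its lifts do.
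\end{proof}

\begin{thebibliography}{99}

\bibitem{alexander}
J.~W. Alexander.
\newblock On the deformation of an $n$-cell.
\newblock {\em Proceedings of the National Academy of Sciences USA}, 9:406--407, 1923.

\bibitem{belegradek}
I.~Belegradek and M.~Ghomi.
\newblock Point selections from Jordan domains in Riemannian surfaces.
\newblock arXiv:2308.03697, 2023.

\bibitem{conway}
J.~B. Conway.
\newblock {\em Functions of One Complex Variable II}.
\newblock Springer, 1995.

\bibitem{dobbinsC}
M.~G. Dobbins.
\newblock Continuous dependence of curvature flow on initial conditions.
\newblock arXiv:2106.08907, 2021.

\bibitem{dobbinsG}
M.~G. Dobbins.
\newblock Grassmannians and pseudosphere arrangements.
\newblock {\em Journal de l'\'Ecole polytechnique, Math\'ematiques}, 8:1225--1274, 2021.

\bibitem{dobbins}
M.~G. Dobbins.
\newblock A strong equivariant deformation retraction from the homeomorphism group of the projective plane to the special orthogonal group.
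\newblock arXiv:2108.02134, 2021.

\bibitem{duren}
P.~Duren.
\newblock {\em Harmonic Mappings in the Plane}.
\newblock Cambridge University Press, 2004.

\bibitem{earle}
C.~J. Earle and J.~Eells.
\newblock A fibre bundle description of Teichm\"uller theory.
\newblock {\em Journal of Differential Geometry}, 3:19--43, 1969.

\bibitem{friberg}
B.~Friberg.
\newblock A topological proof of a theorem of Kneser.
\newblock {\em Proceedings of the American Mathematical Society}, 39(2):421--426, 1973.

\bibitem{hamstrom}
M.-E. Hamstrom.
\newblock Homotopy properties of the space of homeomorphisms on $\mathrm{P}^2$ and the Klein bottle.
\newblock {\em Transactions of the American Mathematical Society}, 120(1):37--45, 1965.

\bibitem{iko}
T.~Iwaniec, L.~V. Kovalev, and J.~Onninen.
\newblock Hopf differentials and smoothing Sobolev homeomorphisms.
\newblock arXiv:1006.5174, 2010.

\bibitem{kneser}
H.~Kneser.
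\newblock Die Deformationss\"atze der einfach zusammenh\"angenden Fl\"achen.
\newblock {\em Mathematische Zeitschrift}, 25:362--372, 1926.

\bibitem{pommerenke}
C.~Pommerenke.
\newblock {\em Boundary Behaviour of Conformal Maps}.
\newblock Springer, 1992.

\end{thebibliography}

\end{document}
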